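\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Proposition \ref{prop-nilpotent}}
\newtheorem*{introB}{Proposition \ref{prop-fibrant}}
\newtheorem*{introC}{Theorem \ref{thm-main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\Ch}{\mathrm{Ch}}
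\newcommand{\APL}{A_{\mathrm{PL}}}
\newcommand{\DGL}{\mathsf{DGL}}
\newcommand{\CDGA}{\mathsf{CDGA}}
\newcommand{\CDGC}{\mathsf{CDGC}}
\newcommand{\sSet}{\mathsf{sSet}}

\begin{document}

\title{Neisendorfer's algebraic models without towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stonek has shown that Neisendorfer's Lie algebra, coalgebra and algebra models for nilpotent rational spaces of finite type are linked by a partial crossed derivable equivalence and three partial Quillen equivalences, and hence define equivalent $\infty$-categories. We give a short proof of this theorem which needs no structure theory for minimal coalgebras. Nilpotency is deduced from fibrancy by dividing out one acyclic coideal, and fibrancy is deduced from nilpotency by dualizing one Sullivan algebra.
\end{abstract}

\maketitle

\section{Introduction}

Rational homotopy theory has had three kinds of algebraic models since its first decade. Quillen \cite{Quillen} described simply connected rational spaces by differential graded Lie algebras (\emph{dgl}s) and by cocommutative dg coalgebras (\emph{cdgc}s). Sullivan \cite{Sullivan} and Bousfield--Gugenheim \cite{BG} described nilpotent rational spaces of finite type by commutative dg algebras (\emph{cdga}s). Neisendorfer \cite{Neisendorfer} then carried Quillen's two models over to the nilpotent finite-type setting, at the level of homotopy categories. The following classes of objects take part in the comparison:
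\begin{enumerate}
\item[(I)] dgls whose homology is nilpotent and of finite type,
\item[(II)] connected cdgcs weakly of finite type,
\item[(III)] connected cdgas weakly of finite type,
\item[(IV)] cohomologically connected augmented cdgas weakly of finite type,
\item[(V)] connected nilpotent rational pointed simplicial sets of finite type.
\end{enumerate}
Recently, Stonek \cite[Thm. 7.3]{Stonek} determined the homotopical nature of each adjunction relating these classes, and deduced that they define equivalent $\infty$-categories.

The difficulty lies in the fibrant cdgcs, which are defined only by a lifting property. In \cite{Stonek} they are handled through Neisendorfer's presentation of minimal cdgcs as iterated inverse limits of elementary extensions \cite[Prop. 5.8b]{Neisendorfer}. These towers are shortened in the finite-type case, their limits are computed, and they are dualized \cite[2.6, 2.7, 3.8]{Stonek}. They are also translated into towers of central extensions of Lie algebras and back \cite[6.1, 6.2]{Stonek}. The homotopical behavior of Quillen's functor $\L$ is imported from \cite[Props. 6.3b, 6.4]{Neisendorfer}.

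This raises a question: \textbf{can the theorem be proved from the lifting property alone?} We show that it can. All of the above is replaced by two propositions on Quillen's adjunction $\L\dashv\C$ between connected cdgcs and dgls. Write $PX$ for the complex of primitives of a cdgc $X$.

\begin{introA}
Let $X$ be a fibrant connected cdgc and let $\g=H_*(\L X)$. Then $H_*(PX)\cong s\g$ naturally, and the only graded subspace $K\subset\g$ with $K\subset[\g,K]$ is zero. If $X$ is weakly of finite type, then $\g$ is nilpotent and of finite type.
\end{introA}

The first assertion holds because $X$ is a retract of $\C\L X$. For the second, the relations expressing $K\subset[\g,K]$ span, together with $K$, an acyclic coideal of $\C\L X$, and fibrancy forbids this. Acyclic coideals are used in \cite[Rmk. 6.7]{Stonek} to show that one particular four-dimensional cdgc is not fibrant. Our main observation is that this obstruction detects every failure of nilpotency in finite type. The argument is a coalgebraic relative of the plus construction; see \cite{Livernet} for that construction for algebras over an operad.

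\begin{introB}
Let $L$ be a dgl whose homology is nilpotent and of finite type. Then $\C L$ is fibrant, and it is weakly equivalent to the dual of a finite-type minimal Sullivan algebra.
\end{introB}

The splitting of $\C L$ used in the proof is that of \cite[Prop. 3.12]{Neisendorfer} and \cite[Lem. 6.2(3)]{Stonek}, and is a form of the minimal model theorem for $L_\infty$-algebras \cite[Sect. 4.5]{Kontsevich}. The link between nilpotency and Sullivan's condition is classical; see \cite[Thm. 2.3]{Berglund}. We prove what we need of both. The saving is that the minimal factor is fibrant simply because it is the image of a cofibrant cdga under a right Quillen functor.

Together, the two propositions settle the adjunction $\L\dashv\C$. They also identify the objects of (II), up to weak equivalence, with the duals of the finite-type minimal Sullivan algebras. The comparisons of (II), (III) and (IV) then become two instances of one formal lemma, and we recover Stonek's theorem in full.

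\begin{introC}
In the zig-zag of adjunctions
\[
\DGL\ \leftrightarrows\ \CDGC_1\ \rightleftarrows\ (\CDGA^1)^\op\ \rightleftarrows\ \CDGA_{/\Q}^\op\ \leftrightarrows\ \sSet_*,
\]
the first is a partial crossed derivable equivalence and the remaining three are partial Quillen equivalences, on the classes \textup{(I)--(V)}. The $\infty$-categories determined by these classes are equivalent, the two cdga categories being replaced by their opposites.
\end{introC}

Besides the model structures that occur in the statement, we quote three results, all of which are also quoted in \cite{Stonek}: bar--cobar duality (Theorem \ref{thm-barcobar}), the Sullivan--de Rham equivalence (Theorem \ref{thm-BG}), and the fact that Quillen adjunctions induce adjunctions of $\infty$-categories (Theorem \ref{thm-MG}). No result of \cite{Stonek} is used.

Section 2 fixes the model categories, and Section 3 sets up linear duality. Section 4 proves the two propositions. Section 5 derives the three algebraic equivalences, and Section 6 adds spaces and passes to $\infty$-categories.

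\subsection{Notations and conventions}
We work over $\Q$ with non-negative gradings. \emph{Finite type} means finite-dimensional in every degree, $s$ is the suspension, and $(-)^*$ is the degreewise linear dual. The symbol $\pm$ stands for a Koszul sign whose value plays no role. Left adjoints are written on top. Two objects are \emph{weakly equivalent} if they are isomorphic in the homotopy category.

\section{Algebraic and coalgebraic models}

\subsection{Algebras}
Let $\CDGA_{/\Q}$ be the category of augmented cdgas, and let $\CDGA^1$ be its full subcategory of \emph{connected} cdgas, those with $A^0=\Q$. Both are model categories with quasi-isomorphisms as weak equivalences and surjections as fibrations; see \cite{BG} and \cite[Rmk. 6.7]{MS}. The inclusion $i$ has a left adjoint $T$, which divides by the dg ideal generated by the degree zero part of the augmentation ideal. Since $i$ preserves fibrations and weak equivalences,
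\[T:\CDGA_{/\Q}\rightleftarrows\CDGA^1:i\]
is a Quillen adjunction.

A \emph{minimal Sullivan algebra} is a cdga $(\Lambda V,d)$ with $V=V^{\geq1}$ and $dV\subset\Lambda^{\geq2}V$, such that $V$ is the union of graded subspaces $0=V(0)\subset V(1)\subset\cdots$ with $dV(k)\subset\Lambda V(k-1)$ for $k\geq1$. We write $\N$ for the class of those of finite type. Each $N\in\N$ is cofibrant in $\CDGA_{/\Q}$ \cite{BG}, and hence in $\CDGA^1$, because $TN=N$.

An object of either category is \emph{weakly of finite type} if it has a finite-type minimal model, that is, if it receives a quasi-isomorphism from some $N\in\N$. As $N$ is cofibrant and all objects are fibrant, this is the same as being weakly equivalent to some $N\in\N$. Such a cdga is cohomologically connected.

\subsection{Coalgebras}
Let $\CDGC_1$ be the category of \emph{connected} cdgcs, those with $X_0=\Q$. It is a model category with quasi-isomorphisms as weak equivalences and injections as cofibrations \cite[5.2]{Neisendorfer}, so all objects are cofibrant. The product in $\CDGC_1$ is the tensor product. We write $\overline X=X_{\geq1}$, and $PX\subset\overline X$ is the kernel of the reduced coproduct $\overline\Delta$.

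A connected cdgc is \emph{minimal} if it is fibrant and its differential vanishes on primitives. It is \emph{weakly of finite type} if it has a finite-type minimal model, that is, if it admits a weak equivalence to a minimal cdgc of finite type. Again, this is the same as being weakly equivalent to one.

For a positively graded vector space $W$, the cofree coalgebra $\Lambda^cW$ is the space $\Lambda W$ with the multiplicative coproduct that makes $W$ primitive. Thus $P\Lambda^cW=W$, and morphisms of connected graded coalgebras $X\to\Lambda^cW$ correspond to linear maps $\overline X\to W$. If $W$ is a chain complex, then $\Lambda^cW$ is a cdgc, and cdgc morphisms correspond to chain maps. A cdgc is \emph{semi-cofree} if its underlying graded coalgebra is cofree. The following facts are standard.

\begin{lemma}\label{lem-P}
\begin{enumerate}
\item $P$ sends weak equivalences between fibrant cdgcs to quasi-isomorphisms, and $\Lambda^cW$ is fibrant for every positively graded chain complex $W$.
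\item A morphism $f$ of cofree graded coalgebras is an isomorphism if $Pf$ is one. A morphism $f$ of semi-cofree cdgcs is a quasi-isomorphism if $Pf$ is one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Positively graded chain complexes form a model category with injections as cofibrations and quasi-isomorphisms as weak equivalences, in which every object is fibrant. The left adjoints of $P$ and $\Lambda^c$ are $W\mapsto\Q\oplus W$ (with $W$ primitive) and $X\mapsto\overline X$. Both preserve injections and quasi-isomorphisms, so $P$ and $\Lambda^c$ are right Quillen.

(2) The filtration by word length is given by the kernels of the iterates of $\overline\Delta$, so morphisms and differentials preserve it. It is finite in each degree, and on associated graded objects $f$ induces $\Lambda^c(Pf)$. In characteristic zero, $\Lambda^c$ preserves quasi-isomorphisms.
\end{proof}

\section{Linear duality}

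The dual of a connected cdgc is a connected cdga. In finite type the converse holds too, and the two operations are mutually inverse. For finite-type $W$, the dual of $\Lambda^cW$ is $\Lambda(W^*)$, compatibly with word length. In general one uses Sweedler's dual \cite[Ch. VI]{Sweedler}, in the dg form of \cite[Prop. 3.9]{Stonek}. We recall the construction.

\begin{proposition}\label{prop-sweedler}
There is a Quillen adjunction $(-)^*:\CDGC_1\rightleftarrows(\CDGA^1)^\op:(-)^\circ$. If $A$ is of finite type, then $A^\circ=A^*$, and the adjunction map $A\to(A^\circ)^*$ is the biduality isomorphism.
\end{proposition}

\begin{proof}
Let $A^\circ\subset A^*$ be the filtered union of the cdgcs $(A/I)^*$, where $I\subset A^{\geq1}$ runs over the dg ideals of finite codimension. If $E$ is a finite-dimensional connected cdgc, then
\[\Hom(E,A^\circ)=\varinjlim_I\Hom(E,(A/I)^*)=\varinjlim_I\Hom(A/I,E^*)=\Hom(A,E^*).\]
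Every connected cdgc $X$ is the filtered union of its finite-dimensional sub-cdgcs $E$. This follows by induction on degree, since $dx$ and the tensor factors of $\overline\Delta x$ have smaller degree than $x$. Taking the limit over $E$ gives a natural bijection $\Hom(X,A^\circ)=\Hom(A,X^*)$, which is transposition of pairings.

The adjunction is Quillen because duality turns injections into surjections and preserves quasi-isomorphisms. If $A$ is of finite type, then the ideals $A^{>n}$ have finite codimension, so $A^\circ=A^*$.
\end{proof}

\begin{corollary}\label{cor-dual}
If $N\in\N$, then $N^*$ is a minimal cdgc of finite type.
\end{corollary}

\begin{proof}
Since $N=(\Lambda V,d)$ is cofibrant, $N^*=N^\circ$ is fibrant. Its primitives are the functionals that vanish on $\Q\oplus\Lambda^{\geq2}V$. They are cycles because $dN\subset\Lambda^{\geq2}V$.
\end{proof}

\section{Lie algebras}

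\subsection{Quillen's adjunction}
Let $\DGL$ be the category of dgls, with the model structure of \cite[5.2]{Neisendorfer}. Its weak equivalences are the quasi-isomorphisms. (Its fibrations should be read as the maps that are surjective in positive degrees; see \cite[Sect. 6.2]{Stonek}.) Every dgl which is free as a graded Lie algebra is cofibrant \cite[Prop. 5.7c, Lem. 1.3]{Neisendorfer}.

For a graded Lie algebra $\g$, put $\Gamma^1\g=\g$ and $\Gamma^{r+1}\g=[\g,\Gamma^r\g]$. We call $\g$ \emph{nilpotent} if for each $n$ we have $(\Gamma^r\g)_n=0$ for large $r$.

In the adjunction $\L:\CDGC_1\rightleftarrows\DGL:\C$ of \cite[App. B]{Quillen}, the dgl $\L X$ is free on $s^{-1}\overline X$ as a graded Lie algebra, and $\C L$ is $\Lambda^c(sL)$ as a graded coalgebra. The only part of the differential of $\C L$ we need is
\begin{equation}\label{eq-d}
d(sb)=-s\,db\quad\text{for all }b\in L,\qquad d(sa\cdot sz)=\pm s[a,z]\quad\text{for cycles }a,z\in L.
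\end{equation}
Thus $P\C L=sL$, and $\C$ preserves quasi-isomorphisms by Lemma \ref{lem-P}(2). The unit $\eta_X:X\to\C\L X$ is injective, since its component $\overline X\to s\L X$ is the inclusion of the generators.

\begin{theorem}[{\cite[Prop. 4.1]{Neisendorfer}}]\label{thm-barcobar}
For every connected cdgc $X$ and every dgl $L$, the unit $\eta_X:X\to\C\L X$ and the counit $\epsilon_L:\L\C L\to L$ are quasi-isomorphisms.
\end{theorem}

\subsection{From fibrancy to nilpotency}

\begin{proposition}\label{prop-nilpotent}
Let $X\in\CDGC_1$ be fibrant and let $\g=H_*(\L X)$.
\begin{enumerate}
\item The natural map $P\eta_X:PX\to s\L X$ is a quasi-isomorphism. In particular, $\L$ preserves weak equivalences between fibrant objects.
\item If $K\subset\g$ is a graded subspace with $K\subset[\g,K]$, then $K=0$.
\item If $X$ is weakly of finite type, then $\g$ is nilpotent and of finite type.
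\end{enumerate}
\end{proposition}

\begin{proof}
Put $L=\L X$.

(1) Applying $P$ to the triangle identity $\C\epsilon_L\circ\eta_{\C L}=\id$ gives $s\epsilon_L\circ P\eta_{\C L}=\id$. So $P\eta_{\C L}$ is a quasi-isomorphism. Since $X$ is fibrant, the acyclic cofibration $\eta_X:X\to\C L$ has a retraction. By naturality of $\eta$, the map $P\eta_X$ is then a retract of $P\eta_{\C L}$, hence a quasi-isomorphism. The second assertion follows by Lemma \ref{lem-P}(1).

(2) Choose homogeneous cycles $z_i\in L$ whose classes form a basis of $K$. By hypothesis there are finite sums
\[z_i=\sum_j[a_{ij},z_j]+db_i\]
in which the $a_{ij}$ are homogeneous cycles. By \eqref{eq-d}, we can choose the signs in
\[w_i=\sum_j\pm\,sa_{ij}\cdot sz_j-sb_i\ \in\ \C L\]
so that $dw_i=sz_i$. Let $J\subset\overline{\C L}$ be the span of all the $sz_i$ and all the $w_i$. It is an acyclic subcomplex, because the $sz_i$ are linearly independent. It is a coideal, because the $sz_i$ are primitive and every term of
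\[\overline\Delta w_i=\sum_j(\pm\,sa_{ij}\otimes sz_j\pm sz_j\otimes sa_{ij})\]
has a factor in $J$.

Let $F$ be a fibrant replacement of the cdgc $\C L/J$. The composite $q:\C L\to\C L/J\to F$ is a weak equivalence, so $q\eta_X:X\to F$ is a weak equivalence between fibrant objects. Hence $Pq\circ P\eta_X$ is a quasi-isomorphism, and by (1) so is $Pq:sL\to PF$. But $Pq$ sends every $sz_i$ to zero. Therefore $K=0$.

(3) Let $X\to M$ be a weak equivalence with $M$ minimal and of finite type. By (1) and Lemma \ref{lem-P}(1), $s\g\cong H_*(PX)\cong PM$, so $\g$ is of finite type. Its lower central series therefore stabilizes in each finite range of degrees. It follows that $K=\bigcap_r\Gamma^r\g$ satisfies $K=[\g,K]$, and that $(\Gamma^r\g)_n=K_n$ for each $n$ once $r$ is large. By (2), $K=0$.
\end{proof}

\subsection{From nilpotency to fibrancy}

\begin{proposition}\label{prop-fibrant}
Let $L$ be a dgl such that $\g=H_*(L)$ is nilpotent and of finite type. Then $\C L$ is fibrant, and it is weakly equivalent to $N^*$ for some $N\in\N$.
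\end{proposition}

\begin{proof}
Split the chain complex $sL$ as $H\oplus D$, where $H\cong s\g$ has zero differential and $D$ has a contracting homotopy $h$.

\medskip
\noindent\underline{A sub-cdgc $M\subset\C L$ that is cofree on $H$}: Extend the projection $sL\to D$ to a graded linear map $f:\overline{\C L}\to D$. Then $dhf+hfd$ is a chain map which still extends the projection. It corresponds to a cdgc morphism $\rho:\C L\to\Lambda^cD$. Likewise, any linear extension of the projection $sL\to H$ gives a morphism of graded coalgebras $\gamma:\C L\to\Lambda^cH$. The morphism of graded coalgebras
\[\Phi=(\gamma,\rho):\C L\longrightarrow\Lambda^cH\otimes\Lambda^cD\]
is the identity on primitives, so it is an isomorphism by Lemma \ref{lem-P}(2).

Let $M=\Phi^{-1}(\Lambda^cH\otimes1)$. Since $\Phi$ identifies $\rho$ with the second projection, $M$ is the kernel of the chain map $c\mapsto(\id\otimes\rho)\Delta c-c\otimes1$. So $M$ is a sub-cdgc of $\C L$. It is cofree on $H$ as a graded coalgebra, and $d$ vanishes on $PM=H$.

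For $sa,sz\in H$, the element $m=\Phi^{-1}((sa\cdot sz)\otimes1)$ of $M$ has the same reduced coproduct as the word $sa\cdot sz$ of $\C L$. Hence $m=sa\cdot sz+sb$ for some $b\in L$, and \eqref{eq-d} gives $dm=\pm s[a,z]-s\,db$. This element lies in $M\cap sL=H$. Thus, on words of length two, the differential of $M$ is the bracket of $\g$, up to sign.

\medskip
\noindent\underline{The dual of $M$ lies in $\N$}: We have $N:=M^*=(\Lambda V,d)$ with $V^{n+1}=(\g_n)^*$. By the previous step $dV\subset\Lambda^{\geq2}V$, and the quadratic part of $dv$ is the form $(x,y)\mapsto\pm v([x,y])$. For degree reasons,
\[dV^{n+1}\subset\Lambda(V^{\leq n})\oplus V^1\cdot V^{n+1}.\]
Let $V^{n+1}_r\subset V^{n+1}$ be the annihilator of $(\Gamma^{r+1}\g)_n$. Then $V_0^{n+1}=0$, and $V_r^{n+1}=V^{n+1}$ for large $r$ by nilpotency. If $v\in V_r^{n+1}$ with $r\geq1$, then $v([x,y])=0$ for all $x\in\g_0$ and $y\in(\Gamma^r\g)_n$. So the component of $dv$ in $V^1\cdot V^{n+1}$ lies in $V^1\cdot V^{n+1}_{r-1}$. When $n=0$ it even lies in $\Lambda^2V^1_{r-1}$, by antisymmetry. In all cases,
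\[d\bigl(V^{\leq n}\oplus V^{n+1}_r\bigr)\subset\Lambda\bigl(V^{\leq n}\oplus V^{n+1}_{r-1}\bigr).\]
For each $n$ there are finitely many distinct subspaces $V^{\leq n}\oplus V_r^{n+1}$. Listing them in lexicographic order of $(n,r)$ gives the filtration required of a Sullivan algebra.

\medskip
\noindent\underline{$\C L$ is fibrant}: By Corollary \ref{cor-dual}, $M\cong N^*$ is fibrant. On primitives, the inclusion $M\subset\C L$ is the quasi-isomorphism $H\subset sL$, so it is an acyclic cofibration by Lemma \ref{lem-P}(2). It therefore has a retraction $\pi$. The cdgc morphism
\[(\pi,\rho):\C L\longrightarrow M\otimes\Lambda^cD\]
acts on the primitives $H\oplus D$ by $(x,y)\mapsto(x+\pi(y),y)$, so it is an isomorphism by Lemma \ref{lem-P}(2). Its target is a product of two fibrant objects.
\end{proof}

\begin{corollary}\label{cor-wft}
A connected cdgc is weakly of finite type if and only if it is weakly equivalent to $N^*$ for some $N\in\N$.
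\end{corollary}

\begin{proof}
The condition is sufficient by Corollary \ref{cor-dual}. Conversely, let $X$ be weakly of finite type. We may assume that it is fibrant. By Propositions \ref{prop-nilpotent}(3) and \ref{prop-fibrant}, $\C\L X$ is weakly equivalent to some $N^*$, and by Theorem \ref{thm-barcobar} so is $X$.
\end{proof}

\section{Partial equivalences}

Each of the classes (I)--(V) is closed under weak equivalences. We recall the two notions of partial equivalence for classes of this kind, from \cite[Def. 3.2]{MS} and \cite[Defs. 4.1, 4.6]{Stonek}.

\begin{definition}
Let $F:\A\rightleftarrows\B:G$ be an adjunction between model categories, and let $\A_0\subset\A$ and $\B_0\subset\B$ be full subcategories closed under weak equivalences.
\begin{enumerate}
\item It is a \emph{partial Quillen equivalence} on $\A_0$ and $\B_0$ if it is a Quillen adjunction, $F$ maps the cofibrant objects of $\A_0$ into $\B_0$, $G$ maps the fibrant objects of $\B_0$ into $\A_0$, and the derived unit and counit are weak equivalences at these objects.
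\item It is a \emph{partial crossed derivable equivalence} on $\A_0$ and $\B_0$ if $F$ maps the fibrant objects of $\A_0$ to cofibrant objects of $\B_0$, $G$ maps the cofibrant objects of $\B_0$ to fibrant objects of $\A_0$, the two functors preserve weak equivalences between these objects, and the unit and counit are weak equivalences at them.
\end{enumerate}
\end{definition}

A map is a weak equivalence exactly when it is invertible in the homotopy category. So (1) says that the derived adjunction restricts to an adjoint equivalence between the objects of $\A_0$ and those of $\B_0$. This condition is unchanged by passing to opposite categories.

\begin{theorem}\label{thm-crossed}
The adjunction $\L\dashv\C$ is a partial crossed derivable equivalence on \textup{(II)} and \textup{(I)}.
\end{theorem}

\begin{proof}
Every $\L X$ is cofibrant. If $X$ is a fibrant object of (II), then $\L X$ lies in (I) by Proposition \ref{prop-nilpotent}(3). If $L$ lies in (I), then $\C L$ is a fibrant object of (II) by Proposition \ref{prop-fibrant} and Corollary \ref{cor-wft}. The functor $\L$ preserves weak equivalences between fibrant objects by Proposition \ref{prop-nilpotent}(1), and $\C$ preserves all weak equivalences. The unit and counit are weak equivalences by Theorem \ref{thm-barcobar}.
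\end{proof}

\begin{lemma}\label{lem-formal}
Let $F:\A\rightleftarrows\B:G$ be a Quillen adjunction in which every object of $\B$ is fibrant. Let $\mathcal S$ be a class of cofibrant objects of $\A$ at which the unit is an isomorphism. Then $F\dashv G$ is a partial Quillen equivalence on the closures of $\mathcal S$ and $F(\mathcal S)$ under weak equivalences.
\end{lemma}

\begin{proof}
Let $S\in\mathcal S$. The derived functors send $S$ to $FS$ and $FS$ to $GFS\cong S$, and the derived unit at $S$ is the ordinary unit, which is invertible. By the triangle identity, the derived counit is invertible at $FS$. These properties pass to isomorphic objects of the homotopy categories.
\end{proof}

\begin{theorem}\label{thm-quillen}
The adjunction $(-)^*\dashv(-)^\circ$ is a partial Quillen equivalence on \textup{(II)} and \textup{(III)}. The adjunction $T\dashv i$ is a partial Quillen equivalence on \textup{(IV)} and \textup{(III)}.
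\end{theorem}

\begin{proof}
Apply Lemma \ref{lem-formal} with $\mathcal S=\N$ to
\[(-)^\circ:\CDGA^1\rightleftarrows\CDGC_1^\op:(-)^*\qquad\text{and}\qquad T:\CDGA_{/\Q}\rightleftarrows\CDGA^1:i.\]
Every object of $\CDGC_1^\op$ and of $\CDGA^1$ is fibrant. The units $N\to N^{**}$ and $N\to iTN=N$ are isomorphisms. The closure of $\N$ is (III) in $\CDGA^1$ and (IV) in $\CDGA_{/\Q}$, and the closure of $\{N^*:N\in\N\}$ is (II) by Corollary \ref{cor-wft}.
\end{proof}

\section{Models for spaces}

Give $\sSet_*$ the Kan--Quillen model structure. Membership in (V) is a property of the weak homotopy type; there, finite type refers to rational homology. The link with cdgas is the pointed Sullivan--de Rham theorem \cite[Thms. 9.4, 10.1]{BG}, which we state in the form of \cite[Thm. 5.4, Rmk. 5.16]{MS}.

\begin{theorem}\label{thm-BG}
Polynomial forms and spatial realization define a partial Quillen equivalence $\APL:\sSet_*\rightleftarrows\CDGA_{/\Q}^\op:\langle-\rangle$ on \textup{(V)} and \textup{(IV)}.
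\end{theorem}

For a model category $\A$, let $\A^\infty$ be its $\infty$-categorical localization at the weak equivalences. By its universal property \cite[Def. 1.3.4.1]{Lurie}, functors that preserve weak equivalences descend to the localizations, and so do natural transformations between them. The $\infty$-category \emph{determined} by a class of objects is the full subcategory of $\A^\infty$ that they span.

\begin{theorem}[{\cite[Thm. 2.1]{MazelGee}}]\label{thm-MG}
The derived functors of a Quillen adjunction $\A\rightleftarrows\B$ form an adjunction of $\infty$-categories $\A^\infty\rightleftarrows\B^\infty$.
\end{theorem}

\begin{theorem}\label{thm-main}
In the zig-zag of adjunctions
\[\begin{tikzcd}[column sep=2.4em]
\DGL \arrow[r, shift right=1.5, "\C"'] &
\CDGC_1 \arrow[l, shift right=1.5, "\L"'] \arrow[r, shift left=1.5, "(-)^*"] &
(\CDGA^1)^\op \arrow[l, shift left=1.5, "(-)^\circ"] \arrow[r, shift left=1.5, "i^\op"] &
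\CDGA_{/\Q}^\op \arrow[l, shift left=1.5, "T^\op"] \arrow[r, shift right=1.5, "\langle-\rangle"'] &
\sSet_* \arrow[l, shift right=1.5, "\APL"']
\end{tikzcd}\]
the first is a partial crossed derivable equivalence and the remaining three are partial Quillen equivalences, on the classes \textup{(I)--(V)} from left to right. The $\infty$-categories determined by these classes are equivalent, the two cdga categories being replaced by their opposites.
\end{theorem}

\begin{proof}
The assertions about the adjunctions are Theorems \ref{thm-crossed}, \ref{thm-quillen} and \ref{thm-BG}.

Each of the three partial Quillen equivalences induces an adjunction of $\infty$-categories by Theorem \ref{thm-MG}. Its functors exchange the two given classes, and its unit and counit are invertible on them, since both facts can be checked in the homotopy categories. So it restricts to an equivalence.

It remains to compare (I) and (II). Choose a functorial cofibrant replacement $A^\cof\to A$ in $\CDGA^1$. One is given by the small object argument, applied to the images under $T$ of the generating cofibrations of $\CDGA_{/\Q}$. For $X\in\CDGC_1$ put
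\[RX=\bigl((X^*)^\cof\bigr)^\circ,\]
and let $j_X:X\to RX$ be the transpose of $(X^*)^\cof\to X^*$. By Proposition \ref{prop-sweedler}, $R$ takes fibrant values and preserves weak equivalences. The map $j_X$ is a derived unit, so by Theorem \ref{thm-quillen} it is a weak equivalence when $X$ lies in (II).

Thus $\L R$ and $\C$ preserve all weak equivalences, by Proposition \ref{prop-nilpotent}(1) in the case of $\L R$, and they exchange (II) and (I). Consider the natural maps
\[X\xrightarrow{\ \eta_{RX}\circ j_X\ }\C\L RX\qquad\text{and}\qquad L\xleftarrow{\ \epsilon_L\ }\L\C L\xrightarrow{\ \L j_{\C L}\ }\L R\C L.\]
All the functors displayed preserve weak equivalences (for $\L\C$, because $\epsilon$ is a weak equivalence), so these maps descend to $\CDGC_1^\infty$ and $\DGL^\infty$. The first is a weak equivalence when $X$ lies in (II). The other two are weak equivalences when $L$ lies in (I), since $j_{\C L}$ is then a weak equivalence between fibrant objects. Hence $\L R$ and $\C$ restrict to mutually inverse equivalences between the $\infty$-categories determined by (II) and (I).
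\end{proof}

\end{document}
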